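# Near-optimal Zeno sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rapid measurements or kicks restrict a quantum system to a Zeno subspace, and interleaving the evolution with reflections speeds up the convergence to this limit. We determine how many operations are needed. Let $T=\Lambda t$, where $t$ is the evolution time and $\Lambda$ bounds the norm of the Hamiltonian, and let $\ell=\log(T/\epsilon)$, where $\epsilon$ is the Zeno error. Higher-order Zeno sequences based on Suzuki's formulas use $Te^{O(\sqrt\ell)}$ reflections, and recent product formulas lower this to $T\ell^{4/3+o(1)}$ at long times. We construct sequences with $O\big((T+\ell)\,\ell\log^5\ell\big)$ reflections. Conversely, for $\epsilon\le T^{-6}$ every sequence of reflections and measurements needs $\Omega(T\ell/\log\ell)$ operations. If its accumulated evolution time stays within $[0,t]$, it also needs $\Omega(\ell^2/\log^2\ell)$ operations. Finally, a Zeno step of order $2k$ needs at least $k(k+1)/2-1$ reflections. The results carry over to Trotter product formulas.

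## I. Introduction

A quantum system that is observed often enough cannot leave the subspace selected by the measurement, although it continues to evolve inside it [1,2]. Frequent unitary kicks produce the same Zeno dynamics [3]. In both cases the standard protocol converges slowly, with an error proportional to $1/N$ after $N$ operations.

Dhar, Grover and Roy showed that reflections about the subspace suppress transitions much faster [4]. Dizaji, Kim, Marvian and Arenz [5] related sequences of such reflections to Suzuki's Trotter formulas [6]. They obtained the error $O(1/N^{2k})$ with $N$ steps of $2\cdot5^{k-1}$ reflections each, and asked for a systematic theory of shorter sequences. Optimizing $k$ as in Ref. [7] gives $Te^{O(\sqrt\ell)}$ reflections in total. Other routes to high order use linear combinations of sequences [8], or cancel only the errors that are linear in a weak coupling [5,9].

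Every product formula yields a Zeno sequence, so the best available sequences come from recent work on Hamiltonian simulation. Murota, Dai and Koczor [10] constructed a product formula whose error falls exponentially in a parameter $q$ and which has $O(q^2)$ exponentials. This gives a cost polylogarithmic in $1/\epsilon$. The best long-time bound known to us is $O(T\ell^{4/3+o(1)})$, as recorded in Ref. [11]. The general lower bounds for Hamiltonian simulation are additive in the time and the precision [7,12], and block-encoding algorithms attain them [13]. Those bounds leave open whether a product formula can also have an additive cost.

In this work we lower the exponent $4/3$ to $1$ and prove that it cannot be lowered further. The construction starts from the alternating extrapolation of Ref. [10]. We bound the time that one extrapolated block can cover in terms of the accuracy of the underlying step, and then apply the extrapolation twice. For the lower bounds, we show that every Zeno sequence defines a two-dimensional cubature rule with one node per reflection, and that this rule needs many nodes. To our knowledge these lower bounds are new, for product formulas as well.

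## II. Zeno sequences from nested extrapolation

Let $P$ be an orthogonal projection, $Q=\mathbb 1-P$ and $R=P-Q$. The Zeno Hamiltonian is

$$H_Z=PHP+QHQ=\tfrac12(H+RHR).$$

A Zeno sequence with $M$ operations has the form

$$U=e^{-iHs_M}O_M\cdots e^{-iHs_1}O_1e^{-iHs_0},\qquad O_j\in\{R,P\}.\tag{1}$$

The durations $s_j$ are real and do not depend on $H$. As in the higher-order sequences of Ref. [5], they may be negative. The sequence has error $\epsilon$ if, in spectral norm,

$$\|PUP-e^{-iPHPt}P\|\le\epsilon\quad\text{for all Hermitian }H\text{ with }\|H\|\le\Lambda.\tag{2}$$

We call it *confined* if all partial sums $s_0+\dots+s_j$ lie in $[0,t]$. The Suzuki-based sequences of Ref. [5] are confined. Throughout, $T=\Lambda t\ge1$, $\epsilon\le1/10$ and $\ell=\log(T/\epsilon)$. The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

In this section we construct a confined sequence $U$, containing reflections only, such that

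$$\|U-e^{-iH_Zt}\|\le\epsilon,\qquad M=O\big((T+\ell)\,\ell\log^5\ell\big).\tag{3}$$

### A. From a symmetric step to a long block

A *symmetric step* is an operator-valued function $S(z)$, holomorphic for $|z|\le1$, with $S(0)=\mathbb 1$ and $S(-z)=S(z)^{-1}$, whose generator $X=S'(0)$ satisfies $\|X\|\le1$. It has *defect* $\eta\in(0,1]$ if

$$\|S(z)-e^{zX}\|\le\eta|z|\qquad(|z|\le1).\tag{4}$$

We do not assume that $S$ is unitary.

**Block lemma.** *There is an absolute constant $c_0\in(0,1]$ with the following property. For every integer $q\ge2$ and every $0<\tau\le q$ there is a palindromic list of real numbers $a_1,\dots,a_L\in[-1,1]$ with $L\le Cq^2\log^2q$. Its partial sums lie in $[0,\tau]$, its total is $\tau$, and*

$$\|S(a_L)\cdots S(a_1)-e^{\tau X}\|\le e^{-q}\tag{5}$$

*for every symmetric step that satisfies $\eta\tau\le c_0$ and $\|e^{sX}\|\le3$ for real $|s|\le\tau$.*

The list is explicit. Define a window and its integral by

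$$v(\sigma)=\frac{e^{-\cosh\sigma}}{Z},\qquad V(\sigma)=\int_{-\infty}^{\sigma}v,\qquad Z=\int_{\mathbb R}e^{-\cosh\sigma}d\sigma .$$

Let $K$ be a large absolute constant. For a spacing $h>0$, put $I=\lceil\log(Kq)/h\rceil$, $\sigma_i=ih$ for $|i|\le I$, and $\sigma_{\pm(I+1)}=\pm\infty$. One forward pass is

$$G(h)=\prod_{i=-I-1}^{I}S\big(\tau[V(\sigma_{i+1})-V(\sigma_i)]\big),\tag{6}$$

with larger $i$ on the left. The block alternates forward and backward passes:

$$W=G(h_1)G(h_2)^{-1}G(h_3)\cdots G(h_{2q-1}),\qquad h_j=\frac{1}{20Kq}\sin\frac{\pi j}{2q}.\tag{7}$$

The alternating product with these spacings is the idea of Ref. [10], and is a relative of Uhrig's decoupling sequence [14]. It extrapolates to $h=0$ (Appendix A). The window allows $h$ to take arbitrary real values. It is a double-exponential substitution [15], which we analyze with modified equations [16,17]. We claim no priority for these ingredients. What we need from them is the condition $\eta\tau\le c_0$, proved in Appendix B together with the rest of the lemma.

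### B. Zeno sequences with unitary kicks

We begin with the second-order step

$$S_0(z)=e^{-izH/4\Lambda}\,R\,e^{-izH/2\Lambda}\,R\,e^{-izH/4\Lambda},$$

whose generator is $X_0=-iH_Z/\Lambda$. The Taylor series of $S_0(z)$ and $e^{zX_0}$ agree through second order, and both are majorized by $e^{|z|}$. Their difference is therefore at most $2(e-\tfrac52)|z|^3\le|z|$ on the unit disc, so $S_0$ has defect $1$.

A single use of the lemma is not enough. The rescaled step $S_0(\delta z)$ has defect $\delta^3$, so taking $\tau=q$ forces $\delta\lesssim q^{-1/3}$. A block then covers a time of order $q^{2/3}/\Lambda$ with about $q^2$ reflections, which reproduces the exponent $4/3$. However, a defect of order $1/q$ is all that is needed, and the lemma itself provides such a step cheaply.

*First level.* Let $p\ge2$ be an integer, and take the list of the lemma with $(p,c_0)$ in place of $(q,\tau)$. Define

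$$S_1(\zeta)=S_0(a_L\zeta)\cdots S_0(a_1\zeta).$$

For each complex $|\zeta|\le1$, the step $z\mapsto S_0(\zeta z)$ satisfies the hypotheses of the lemma with generator $\zeta X_0$. Hence $\|S_1(\zeta)-e^{c_0\zeta X_0}\|\le e^{-p}$. The difference vanishes at $\zeta=0$, so the Schwarz lemma improves the bound to $e^{-p}|\zeta|$.

Because the list is palindromic and sums to $c_0$, $S_1$ is a symmetric step with generator $c_0X_0$. It has defect $e^{-p}$ and contains $O(p^2\log^2p)$ reflections.

*Second level.* Choose

$$q=\Big\lceil\log\frac{1+T/c_0}{\epsilon}\Big\rceil,\qquad p=\Big\lceil\log\frac q{c_0}\Big\rceil,\qquad N=\Big\lceil\frac{T}{c_0q}\Big\rceil,\qquad\tau=\frac{T}{c_0N}.$$

Then $\tau\le q$ and $e^{-p}\tau\le c_0$, and $c_0X_0$ is anti-Hermitian. The lemma applied to $S_1$ gives a unitary block $W$ with

$$\|W-e^{-iH_Zt/N}\|\le e^{-q}.\tag{8}$$

Telescoping yields $\|W^N-e^{-iH_Zt}\|\le Ne^{-q}\le\epsilon$. The number of reflections is

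$$O\big(N\cdot q^2\log^2q\cdot p^2\log^2p\big)=O\big((T+q)\,q\log^5q\big),$$

and $q=O(\ell)$. The bounds on the partial sums at both levels show that $W^N$ is confined. This proves Eq. (3).

The argument used only that $S_0$ is a symmetric step. Starting instead from the second-order Trotter step for $\sum_{\gamma=1}^\Gamma H_\gamma$, with $\Lambda=\sum_\gamma\|H_\gamma\|$, gives a product formula with $O(\Gamma(T+\ell)\ell\log^5\ell)$ exponentials.

### C. Zeno sequences with projective measurements

We may also measure after each block. Since $H_Z$ commutes with $P$, Eq. (8) gives

$$\|PWP-e^{-iPHPt/N}P\|\le e^{-q},\qquad\|QWP\|\le e^{-q}.$$

Consequently $\|(PWP)^N-e^{-iPHPt}P\|\le\epsilon$. For an initial state in the Zeno subspace, all measurements succeed with probability at least $1-Ne^{-2q}\ge1-\epsilon^2$.

## III. Limits on shorter Zeno sequences

### A. A sum rule for the pulse times

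Consider a sequence (1) that contains only reflections, and set $\Lambda=1$. Associate with it the points

$$x_j=\sum_{i<j}s_i,\qquad y_j=\sum_{i<j}(-1)^is_i,\qquad j=0,\dots,M+1.$$

For a function $\varphi(x,y)$ that is odd in $y$, define

$$\mathcal D[\varphi]=\sum_{j=1}^{M+1}w_j\,\varphi(x_j,y_j)-\int_0^t\partial_y\varphi(x,0)\,dx,\tag{9}$$

where $w_j=2(-1)^{j-1}$ for $j\le M$ and $w_{M+1}=(-1)^M$. This is the error of a cubature rule for the normal derivative of $\varphi$ along a line segment. Appendix C shows that an accurate sequence gives an accurate rule, in two senses.

1. Suppose that the durations are $s_j\Delta t$ with fixed real $s_j$, and that the sequence has *order* $r$. This means $\|PUP-e^{-iPHP\Delta t}P\|=O(\Delta t^{r+1})$ for every $H$. Then, with $t=1$,
$$\mathcal D[\varphi]=0\quad\text{for all polynomials }\varphi\text{ odd in }y\text{ of degree at most }r.\tag{10}$$

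2. Suppose that the sequence has error $\epsilon$. Let $\varphi$ be odd in $y$ and a finite sum of exponentials $e^{-i(\xi x+\omega y)}$ with $|\xi|,|\omega|\le\frac12$. Let $\|\varphi\|_F$ be the sum of the moduli of its coefficients. Then
$$|\mathcal D[\varphi]|\le6(M+1+T)\sqrt\epsilon\;\|\varphi\|_F.\tag{11}$$

For example, take the third-order sequence of Ref. [5], with durations $(\alpha,\beta,\beta,\alpha)$. The choices $\varphi=y$ and $\varphi=y^3$ give $\alpha+\beta=\frac12$ and $2\alpha^3=(\alpha-\beta)^3$. Hence $\alpha=1/(4-2^{4/3})$, which is the value $0.675604$ reported there.

### B. Sequences of a fixed order

Every reflection sequence of order $r$ satisfies

$$M+1\ge\frac{(g+1)(g+2)}2,\qquad g=\Big\lfloor\frac{r-1}2\Big\rfloor.\tag{12}$$

In particular, order $2k$ requires $M\ge k(k+1)/2-1$.

To prove this, suppose that Eq. (12) fails. Its right-hand side is the dimension of the space of polynomials in $(x,y)$ of degree at most $g$. So some nonzero real polynomial $f$ in this space vanishes at all points $(x_j,y_j)$ with $y_j\ne0$. Dividing $f$ by a power of $y$ preserves this property, and we may therefore assume $f(x,0)\not\equiv0$.

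The polynomial $\varphi=y\,f(x,y)f(x,-y)$ is odd in $y$, has degree at most $r$, and vanishes at every node. Thus

$$\mathcal D[\varphi]=-\int_0^1f(x,0)^2\,dx\ne0,$$

which contradicts Eq. (10). Squaring a polynomial that vanishes on the nodes is a classical device for cubature rules [18]. The division by $y$ parallels arguments for the Waring rank of monomials [19].

Ref. [5] presents sequences of order $m+1$ with $2m-1$ reflections for $m=2,3$, and suggests that the pattern holds in general. Equation (12) rules this out for every $m\ge12$.

### C. Sequences with arbitrary durations

Now let the durations depend on $t$, $\Lambda$ and $\epsilon$ in any way, with no bound on their size, and allow measurements anywhere. There is an absolute constant $\ell_0$ such that, for $\epsilon\le T^{-6}$ and $\ell\ge\ell_0$, every sequence (1) with error $\epsilon$ satisfies

$$M\ge c\,\frac{T\ell}{\log\ell}.\tag{13}$$

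If the sequence is confined, it also satisfies

$$M\ge c\,\frac{\ell^2}{\log^2\ell}.\tag{14}$$

The proof, given in Appendix D, is a quantitative version of the argument above. It replaces polynomials by band-limited functions, and the division by $y$ by an approximate division.

Comparison with Eq. (3) determines the optimal number of operations up to powers of $\log\ell$. For large $\ell$, it is $T\ell$ among all sequences when $e^{-T}\le\epsilon\le T^{-6}$. Among confined sequences it is $(T+\ell)\ell$ for all $\epsilon\le T^{-6}$. In particular, at fixed $t$ the best confined sequences converge as $\exp(-M^{1/2+o(1)})$.

A product formula for $e^{-it(A+B)/2}$ becomes a Zeno sequence under the substitution $A=H$, $B=RHR$. Hence Eqs. (12)–(14) also bound the number of exponentials in two-term product formulas whose coefficients do not depend on $A$ and $B$. Such formulas cannot attain the additive cost of block-encoding algorithms.

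## IV. Conclusion

We constructed Zeno sequences whose long-time cost is $T\ell$ up to powers of $\log\ell$, improving on $T\ell^{4/3+o(1)}$. We proved a matching lower bound for all sequences of reflections and measurements. The same sum rule shows that the number of reflections in a Zeno step grows at least quadratically with its order.

The construction is asymptotic, and we have not optimized its constants. It uses backward evolution, and its error is controlled by $\|H\|$ rather than by nested commutators. At fixed $T$ it does not improve on the quadratic count of Ref. [10], which by Eq. (14) is nearly the best possible for confined sequences.

Three questions remain open. The first is whether unconfined sequences can beat $\ell^2$ when $T\ll\ell$. The second is the optimal cost for errors larger than $T^{-6}$. The third is whether general phase kicks $e^{i\phi P}$, which our lower bounds do not cover, allow shorter sequences.

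## Appendix A: Extrapolation by alternating products

We prove the identity of Ref. [10] in the form that we use. Let $g(x)$ be an operator-valued power series with $g(0)$ invertible, and let $x_j=\sin^2(\pi j/2q)$. Then

$$g(ux_1)\,g(ux_2)^{-1}g(ux_3)\cdots g(ux_{2q-1})=g(0)+O(u^q).\tag{A1}$$

Replacing $g$ by $g\,g(0)^{-1}$, we may assume $g(0)=\mathbb 1$. Put

$$g_j=g\big(u\sin^2[(\theta+\pi j/q)/2]\big),\qquad\Pi(\theta)=g_0^{-1}g_1g_2^{-1}\cdots g_{2q-1}.$$

Since $g_{j+2q}=g_j$ and $\sin^2$ is even,

$$\Pi(\theta+2\pi/q)=(g_0^{-1}g_1)^{-1}\,\Pi(\theta)\,(g_0^{-1}g_1),\qquad\Pi(\pi/q-\theta)=\Pi(\theta)^{-1}.$$

Suppose that $\Pi(\theta)=\mathbb 1+u^dE(\theta)+O(u^{d+1})$ with $1\le d<q$. The coefficient $E$ is a trigonometric polynomial of degree at most $d$. The first relation shows that $E$ has period $2\pi/q$, so it is constant. The second gives $E=-E$. By induction $\Pi=\mathbb 1+O(u^q)$, and setting $\theta=0$ gives Eq. (A1).

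## Appendix B: Proof of the block lemma

### 1. The window

For real $\sigma$ and complex $|\zeta|\le1$,

$$\operatorname{Re}\cosh(\sigma+\zeta)\ge e^{-1}\cos(1)\cosh\sigma\ge\tfrac16\cosh\sigma.$$

Jensen's inequality on $[-1,1]$ gives $Z\ge2e^{-\sinh1}>\frac12$. Therefore

$$|v(\sigma+\zeta)|\le\bar v(\sigma):=2e^{-\cosh(\sigma)/6}\le2.\tag{B1}$$

### 2. The modified generator

Let $\Theta(\sigma,h)=S(\tau[V(\sigma+h)-V(\sigma)])$. There is a unique formal series $\sum_{r\ge0}h^r\mathcal A_r(\sigma)$ whose propagator from $\sigma$ to $\sigma+h$ equals $\Theta(\sigma,h)$ as a power series in $h$. Indeed, the coefficient of $h^{r+1}$ in that propagator is $\mathcal A_r$ plus an expression in $\mathcal A_0,\dots,\mathcal A_{r-1}$ and their derivatives. The $\mathcal A_r$ are entire in $\sigma$, and $\mathcal A_0=\tau vX$.

The symmetry of $S$ gives $\Theta(\sigma+h,-h)=\Theta(\sigma,h)^{-1}$. Hence the series with $h$ replaced by $-h$ has the same defining property. By uniqueness, only even $r$ occur.

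To bound $\mathcal A_r$, consider

$$\Theta_m(\sigma,h)=\Theta(\sigma+(m-1)h,h)\cdots\Theta(\sigma,h),$$

which is the formal propagator from $\sigma$ to $\sigma+mh$. Its coefficient of $h^d$, for $d\ge1$, is a polynomial in $m$ of degree at most $d$. This polynomial has no constant term, and its linear coefficient is $\mathcal A_{d-1}(\sigma)$. Newton's interpolation formula, used in this way in Ref. [17], gives

$$\mathcal A_{d-1}(\sigma)=[h^d]\sum_{m=1}^d(-1)^{m-1}\binom dm\frac{\Theta_m(\sigma,h)-\mathbb 1}{m}.\tag{B2}$$

Neither the definition of $\mathcal A_r$ nor Eq. (B2) requires symmetry. We may therefore apply them to

$$S_\lambda(z)=e^{zX}+\lambda\,[S(z)-e^{zX}],\qquad|\lambda|\le1/\eta,$$

which satisfies $\|S_\lambda(z)-\mathbb 1\|\le3|z|$ on the unit disc.

Let $\sigma$ be real, $|\sigma'-\sigma|\le\frac12$, $|h|\le1/2q$ and $m\le q$. By Eq. (B1), every factor of $\Theta_m(\sigma',h)$ has an argument of modulus at most $z_*=\tau\bar v(\sigma)/2q\le1$. Thus

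$$\|\Theta_m-\mathbb 1\|\le(1+3z_*)^m-1\le mz_*4^m.$$

Cauchy's estimate in Eq. (B2) now gives $\|\mathcal A_{d-1}(\sigma')\|\le z_*(10q)^d$ for $d\le q$. Equivalently,

$$\|\mathcal A_r(\sigma')\|\le5\tau\bar v(\sigma)(10q)^r\qquad(r<q).$$

Define $h_*=1/20q$ and $\mathcal A(\sigma,h)=\sum_{r<q}h^r\mathcal A_r(\sigma)$. For $|h|\le h_*$,

$$\|\mathcal A(\sigma',h)\|\le10\tau\bar v(\sigma).\tag{B3}$$

The operator $\mathcal A$ is a polynomial in $\lambda$. At $\lambda=0$ it equals $\tau vX$, because $\Theta$ is then the exact propagator of that generator. The Schwarz lemma on $|\lambda|\le1/\eta$ gives, at $\lambda=1$,

$$\|\mathcal A(\sigma,h)-\tau v(\sigma)X\|\le20\,\eta\tau\,\bar v(\sigma).\tag{B4}$$

From now on $\lambda=1$.

### 3. An analytic family of propagators

Let $\mathcal U_h(\sigma_2,\sigma_1)$ be the propagator of $\mathcal A(\cdot,h)$, with $|h|\le h_*$. For real endpoints, in either order, the propagator of $\tau vX$ has norm at most $3$. Equation (B4) and Gronwall's inequality give

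$$\|\mathcal U_h(\sigma_2,\sigma_1)\|\le3\exp\Big(60\,\eta\tau\int_{\mathbb R}\bar v\Big)\le4,\tag{B5}$$

where the last inequality fixes $c_0$. Hence $\mathcal G(h)=\mathcal U_h(\infty,-\infty)$ is even and holomorphic for $|h|\le h_*$. It satisfies $\|\mathcal G(h)^{\pm1}\|\le4$ and $\mathcal G(0)=e^{\tau X}$.

Apply Eq. (A1) to $g(x)=\mathcal G(h_*\sqrt x)$. For $|u|\le1$, the alternating product differs from $g(0)$ by at most $4^{2q}$. The nodes in Eq. (7) correspond to $u=K^{-2}$, so the Schwarz lemma gives

$$\|\mathcal G(h_1)\mathcal G(h_2)^{-1}\cdots\mathcal G(h_{2q-1})-e^{\tau X}\|\le(4/K)^{2q}.\tag{B6}$$

### 4. Comparison with the discrete passes

For real $\sigma$, the difference $\mathcal U_h(\sigma+h,\sigma)-\Theta(\sigma,h)$ is holomorphic for $|h|\le h_*$ and is $O(h^{q+1})$. By Eq. (B3) its norm is at most $e+4<7$. It is therefore bounded by $7(|h|/h_*)^{q+1}$. This controls the $2I$ interior factors of $G(h)$.

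For the two outer factors, take $K\ge24$ and note that

$$\tau\int_{\log(Kq)}^\infty\bar v\le e^{-Kq/12}.$$

These factors and the corresponding propagators are all within $Ce^{-Kq/12}$ of the identity.

For $0<h\le h_*/K$ and large $K$, the errors of the individual factors thus sum to at most

$$\delta=Cq\log(Kq)\,K^{-q},$$

with $C$ independent of $K$. Expand the product (6) in these errors, and bound each uninterrupted run of propagators by Eq. (B5). This gives

$$\|G(h)-\mathcal G(h)\|\le4(e^{4\delta}-1)\le32\delta\le1$$

for large $K$. The same bound holds for the inverses, by the one-step estimate with $-h$.

Telescoping over the passes in Eq. (7) and adding Eq. (B6), we obtain

$$\|W-e^{\tau X}\|\le64\,q\,5^{2q}\delta+(4/K)^{2q}.$$

A sufficiently large absolute constant $K$ makes this at most $e^{-q}$ for all $q\ge2$.

The number of factors in $W$ is

$$\sum_{j=1}^{2q-1}O\Big(\frac{\log(Kq)}{h_j}\Big)=O(q^2\log^2q),$$

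because $\sum_j1/\sin(\pi j/2q)=O(q\log q)$. Each forward pass has arguments in $[0,1]$ that sum to $\tau$, and each backward pass has the negatives of such arguments. The passes are palindromic since $v$ is even, and $h_j=h_{2q-j}$. This proves the remaining properties of the list.

## Appendix C: Derivation of the sum rule

Take two qubits, with

$$H=|{\uparrow}\rangle\langle{\uparrow}|\otimes A+|{\downarrow}\rangle\langle{\downarrow}|\otimes B,\qquad R=\sigma_x\otimes\mathbb 1.$$

On the range of $P$,

$$PHP=\tfrac12(A+B),\qquad PUP=\tfrac12[F(A,B)+F(B,A)],$$

where $F(A,B)=\cdots e^{-iAs_2}e^{-iBs_1}e^{-iAs_0}$. For $|\xi|,|\omega|\le\frac12$, choose

$$A=(\xi+\omega)|\kappa\rangle\langle\kappa|,\qquad B=(\xi-\omega)|1\rangle\langle1|,\qquad|\kappa\rangle=\cos\kappa\,|1\rangle+\sin\kappa\,|0\rangle,$$

so that $\|H\|\le1$. Let $E(\kappa)$ be the matrix element $\langle0|\cdot|1\rangle$ of $PUP-e^{-iPHPt}P$. Write $\varphi=e^{-i(\xi x+\omega y)}$.

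At $\kappa=0$ all factors are diagonal and leave $|0\rangle$ fixed. After $j$ factors, the state $|1\rangle$ has acquired the phase $\varphi(x_j,y_j)$ in $F(A,B)$, and $\varphi(x_j,-y_j)$ in $F(B,A)$. Moreover,

$$\partial_\kappa\langle0|e^{-iAs}|1\rangle\big|_{\kappa=0}=e^{-i(\xi+\omega)s}-1.$$

Differentiating the target with Duhamel's formula, we find

$$\begin{aligned}2E'(0)={}&\sum_{j\ \rm even}\big[\varphi(x_{j+1},y_{j+1})-\varphi(x_j,y_j)\big]+\sum_{j\ \rm odd}\big[\varphi(x_{j+1},-y_{j+1})-\varphi(x_j,-y_j)\big]\\&-\int_0^t(\partial_x+\partial_y)\varphi(x,0)\,dx,\end{aligned}\tag{C1}$$

where $0\le j\le M$. The right-hand side is a linear functional of $\varphi$. On functions odd in $y$ it equals $\mathcal D$.

If the sequence has order $r$, the Taylor terms of $E$ of degree at most $r$ in $(\xi,\omega)$ vanish for every $\kappa$. The functional (C1) then annihilates $(\xi x+\omega y)^d$ for all $d\le r$. These powers span the polynomials of degree at most $r$, which proves Eq. (10).

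Now suppose that the sequence has error $\epsilon$, so that $|E(\kappa)|\le\epsilon$ for all real $\kappa$. Each exponential of $A$ is a fixed unitary conjugated by a rotation through the angle $\kappa$. Hence $\|\partial_\kappa^2F\|\le4(M+1)^2$, whatever the durations are. Duhamel's formula bounds the second derivative of the target by $T+T^2/4$. Altogether $|E''|\le C_2:=4(M+1+T)^2$.

A central difference gives $|E'(0)|\le\epsilon/\kappa+\kappa C_2/2$ for every $\kappa>0$. Optimizing over $\kappa$,

$$2|E'(0)|\le2\sqrt{2\epsilon C_2}\le6(M+1+T)\sqrt\epsilon.$$

Equation (11) follows by linearity.

## Appendix D: Proof of the lower bounds

We set $\Lambda=1$ and $n=M+1$.

### 1. Removing the measurements

Apply the sequence to a unit vector in the range of $P$. By Eq. (2), the output has norm at least $1-\epsilon$. The squared norms of the components discarded by the measurements therefore sum to at most $2\epsilon$. Deleting the measurements changes the output by at most the sum of these norms, which is at most $\sqrt{2M\epsilon}$.

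We obtain a reflection sequence with at most $n$ nodes and error at most $3\sqrt{n\epsilon}$. It is confined if the original sequence is. For this sequence Eq. (11) gives

$$|\mathcal D[\varphi]|\le\gamma\|\varphi\|_F,\qquad\gamma=11\,(n+T)(n\epsilon)^{1/4}.\tag{D1}$$

### 2. A test function

Let $\|f\|_2^2=\int_0^T|f|^2dx$. Suppose that $\mathcal V$ is a space of finite exponential sums in $x$, with frequencies in $[-\frac14,\frac14]$, on which

$$\sum_{j\ge1}|f(x_j)|^2\le\mu\|f\|_2^2,\qquad\|f\|_F\le\nu\|f\|_2,\qquad\mu\ge1.$$

Let $d\ge1$ be an integer with $(d+1)\dim\mathcal V>n$. We claim that

$$\gamma\ge\nu^{-2}(160\mu d^3)^{-4d-1}.\tag{D2}$$

Put $Y=\sin(y/10d)$ and $\delta=1/(160\mu d^3)$. By counting dimensions, there are $f_0,\dots,f_d\in\mathcal V$, not all zero, such that $\sum_rf_r(x)Y^{2r}$ vanishes at every node. Choose $m$ to maximize $\delta^{2m}\|f_m\|_2$, and normalize $\|f_m\|_2=1$. Then $\|f_r\|_2\le\delta^{2(m-r)}$ for all $r$. Define

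$$\tilde f=\sum_{r\ge m}f_r(x)\,Y^{2(r-m)},\qquad\varphi=Y|\tilde f|^2.$$

The function $\varphi$ is odd in $y$, its frequencies lie in $[-\frac12,\frac12]^2$, and

$$\int_0^T\partial_y\varphi(x,0)\,dx=\frac1{10d},\qquad\|\varphi\|_F\le4d^2\nu^2\delta^{-4d}.$$

To bound $\varphi$ at the nodes, let $Y_j$ be the value of $Y$ at node $j$, and set

$$b_j=\sum_{r=0}^d\delta^{2(r-m)}|f_r(x_j)|.$$

If $|Y_j|\le\delta$, then $|\tilde f|\le b_j$ at that node. If $|Y_j|>\delta$, the vanishing condition gives $\tilde f=-\sum_{r<m}f_r(x_j)Y_j^{2(r-m)}$ there, so $|\tilde f|\le b_j\delta/|Y_j|$. In both cases $|\varphi(x_j,y_j)|\le\delta b_j^2$.

By the Cauchy–Schwarz inequality, $\sum_jb_j^2\le(d+1)^2\mu\le4d^2\mu$. Since $|w_j|\le2$, the sum in Eq. (9) has modulus at most $8d^2\mu\delta=1/20d$. Hence $|\mathcal D[\varphi]|\ge1/20d$. Dividing by the bound on $\|\varphi\|_F$ gives Eq. (D2).

### 3. Arbitrary sequences

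Consider the span of $e^{2\pi ikx/T}$ over the integers $|k|\le T/8\pi$. Its dimension $D$ satisfies $T/8\pi\le D\le2T$, and on it $\|f\|_F\le\sqrt2\,\|f\|_2$.

The quadratic form $\sum_j|f(x_j)|^2$ has trace at most $nD/T$ with respect to $\|\cdot\|_2$. It is therefore bounded by $(2n/T)\|f\|_2^2$ on a subspace $\mathcal V$ of dimension at least $D/2$.

We may thus use Eq. (D2) with

$$d=\lceil16\pi n/T\rceil,\qquad\mu=d,\qquad\nu=\sqrt2.$$

Since $n\le Td$, Eq. (D1) gives $\gamma\le22(Td)^{5/4}\epsilon^{1/4}$. Combining the two bounds,

$$\epsilon\ge T^{-5}(2d)^{-Cd}.$$

If $\epsilon\le T^{-6}$, then $\log(1/\epsilon T^5)\ge\ell/7$, and so $d\ge c\,\ell/\log\ell$. For $\ell\ge\ell_0$ this proves Eq. (13).

### 4. Confined sequences

Now all $x_j$ lie in $[0,T]$. Put $D=\lceil\max(T,\sqrt n)\rceil$. Let $\mathcal V$ consist of the functions $f(x)=\psi(s)$, where $s=\sin(x/4D)$ and $\psi$ is a polynomial of degree less than $D$. The interval $[0,T]$ is mapped onto $[0,s_*]$ with $s_*\ge1/5D$, and $dx\ge4D\,ds$.

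Expanding $\psi$ in Legendre polynomials gives

$$\max_{[0,s_*]}|\psi|^2\le\frac{D^2}{s_*}\int_0^{s_*}|\psi|^2ds\le2D^2\|f\|_2^2.$$

We may therefore take $\mu=2D^4$.

Next expand $\psi$ in the Chebyshev polynomials $T_k(2s/s_*-1)$. The coefficients have modulus at most $2\max|\psi|$. The three-term recurrence shows that the $k$th polynomial has $\|\cdot\|_F\le(7/s_*)^k$. Hence we may take $\nu=(CD)^{D+2}$.

With $d=D$, Eqs. (D1) and (D2) give $\epsilon\ge(2D)^{-CD}$. Since $T\le D$, it follows that $D\ge c\,\ell/\log\ell$. If $\sqrt n\ge T$, this is Eq. (14). Otherwise $T\ge c\,\ell/\log\ell$, and Eq. (14) follows from Eq. (13).

## References

[1] B. Misra and E. C. G. Sudarshan, J. Math. Phys. **18**, 756 (1977).

[2] P. Facchi and S. Pascazio, J. Phys. A **41**, 493001 (2008).

[3] P. Facchi, D. A. Lidar, and S. Pascazio, Phys. Rev. A **69**, 032314 (2004).

[4] D. Dhar, L. K. Grover, and S. M. Roy, Phys. Rev. Lett. **96**, 100405 (2006).

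[5] K. R. Dizaji, L. Kim, M. Marvian, and C. Arenz, *Higher-order Zeno sequences*, arXiv:2511.20792.

[6] M. Suzuki, J. Math. Phys. **32**, 400 (1991).

[7] D. W. Berry, G. Ahokas, R. Cleve, and B. C. Sanders, Commun. Math. Phys. **270**, 359 (2007).

[8] T. Möbus, *Multi-product Zeno effect achieving higher order convergence rates*, arXiv:2410.16260.

[9] L. Kim and M. Marvian, *High-order dynamical decoupling in the weak-coupling regime*, arXiv:2602.05343.

[10] K. Murota, J. W. Dai, and B. Koczor, *Product formulae with exponentially improved overhead*, arXiv:2611.37887.

[11] S. Senge, *LAIF: Autoresearch for the rest of us*, arXiv:2612.01141, Sec. 10.19.10.

[12] D. W. Berry, A. M. Childs, R. Cleve, R. Kothari, and R. D. Somma, in *Proceedings of STOC 2014*, p. 283.

[13] G. H. Low and I. L. Chuang, Phys. Rev. Lett. **118**, 010501 (2017).

[14] G. S. Uhrig, Phys. Rev. Lett. **98**, 100504 (2007); W. Yang and R.-B. Liu, Phys. Rev. Lett. **101**, 180403 (2008).

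[15] H. Takahasi and M. Mori, Publ. Res. Inst. Math. Sci. **9**, 721 (1974).

[16] E. Hairer, C. Lubich, and G. Wanner, *Geometric Numerical Integration*, 2nd ed. (Springer, 2006), Chap. IX.

[17] V. Gelfreich and A. Vieiro, Nonlinearity **31**, 4263 (2018).

[18] A. H. Stroud, Ann. N.Y. Acad. Sci. **86**, 776 (1960).

[19] E. Carlini, M. V. Catalisano, and A. V. Geramita, J. Algebra **370**, 5 (2012).
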